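\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amscd,mathrsfs}

\theoremstyle{plain}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\DDD}{\mathscr{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\PPP}{\mathscr{P}}
\newcommand{\WWW}{\mathscr{W}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fc}{\mathfrak{c}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\Fw}{\mathfrak{w}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
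\newcommand{\vv}{\mathbf{v}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Dieudonn\'e displays via periods of Tate modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that $p$-divisible groups over
an admissible ring are equivalent to Dieudonn\'e displays, together with
the comparison of their crystals. The proof is an induction over
square-zero extensions, and it is the same for all primes.
\end{abstract}

\maketitle

\section*{Introduction}

Over a perfect ring of characteristic $p$, the $p$-divisible groups are
classified by their Dieudonn\'e modules. This is classical for fields and
due to Gabber in general. Dieudonn\'e displays extend the classification
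to infinitesimal thickenings of perfect rings.

A ring $R$ is \emph{admissible} if $K=R_{\red}$ is perfect of
characteristic $p$ and there is an exponent $n$ with $x^n=0$ for all $x$
in the nilradical $\NNN_R$. In this case $W(R)\to W(K)$ has a canonical
section, and one can form the Zink ring
\[
\WW(R)=W(K)\oplus\hat W(\NNN_R)\subseteq W(R),
\]
where $\hat W$ stands for Witt vectors of finite support. A Dieudonn\'e
display is a finite projective $\WW(R)$-module with a filtration and a
divided Frobenius $F_1$. Zink \cite{Zink-DDisp} introduced these objects
and showed that they classify $p$-divisible groups when $R$ is a local
Artin ring with $p\ge3$ or $pR=0$. Lau \cite{Lau-Rel} found the right
definition for $p=2$ and proved the following two theorems, of which we
give a simpler proof.

\begin{ThmA}
\label{Th-A}
Let $p$ be any prime and $R$ an admissible ring. There is an equivalence
of exact categories, compatible with base change in $R$,
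\[
\Phi_R:(p\text{-divisible groups over }R)\to
(\text{Dieudonn\'e displays over }R).
\]
\end{ThmA}

\begin{ThmA}
\label{Th-B}
The covariant Dieudonn\'e crystal $\DD(G)$ of a $p$-divisible group $G$
over $R$ is naturally isomorphic to the crystal $\DD(\Phi_R(G))$. The
isomorphism respects the Hodge filtrations.
\end{ThmA}

As in \cite{Lau-Rel}, the divided powers allowed in Theorem \ref{Th-B}
need not be nilpotent or compatible with those of $p$. Also as there, we
take as given the Dieudonn\'e crystal, the Grothendieck--Messing theorem,
and Gabber's theorem. These inputs are stated in \ref{Subse-inputs}.
From \cite{Lau-Rel} we assume only definitions.

Along a square-zero extension, lifts of $p$-divisible groups and lifts of
Dieudonn\'e displays both correspond to lifts of the Hodge filtration.
So one would like to start from $K$ and use induction. The obstacle is
that each step needs an isomorphism of crystals, and does not provide one
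for the next step. We carry a different statement through the induction.

Let $G$ be a $p$-divisible group and $\PPP$ a Dieudonn\'e display over
$R$ whose reductions to $K$ correspond. For an $R$-algebra $A$, the base
change of $\PPP$ to $W(A)/\hat W(\NNN_RA)$ depends only on $\PPP_K$.
Using only Dieudonn\'e theory in characteristic $p$, we attach to each
point $x\in T_pG(A)$ of the Tate module an $F_1$-invariant element
$\rho(x)$ of this base change. We say that $G$ and $\PPP$ are
\emph{matched} if every $\rho(x)$ lifts to an $F_1$-invariant element
over $W(A)$. Such a lift is unique, and we call it the period of $x$.
Now $\DD(G)$ is the universal target of additive maps on $T_pG$, so the
periods define a map of crystals $\DD(G)\to\DD(\PPP)$. It is bijective
because it is bijective over $K$. Finally, lifts of $G$ and $\PPP$ along
a square-zero extension are matched exactly when their Hodge filtrations
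correspond. This closes the induction and gives both theorems at once.

\subsubsection*{Earlier proofs}

Zink's proof rests on the classification of formal $p$-divisible groups
by displays and on the connected--\'etale sequence. In \cite{Lau-Rel} the
display of $G$ is obtained by evaluating $\DD(G)$ on the Zink ring. The
operator $F_1$ is constructed over universal deformation rings, and the
crystals are compared over the divided power envelope of the diagonal.
For $p=2$ the Zink ring lacks the necessary divided powers, and the
functor is glued from two others. One of them uses an enlarged Zink ring,
the other uses exceptional divided powers modulo $4$ and $8$, and they
are compared by a deformation to ordinary groups. None of these steps
occurs below.

Hoff and Lau \cite{Hoff-Lau} recover Theorem \ref{Th-A} from a
classification over all rings in which $p$ is nilpotent, based on the
sheaf of sheared Witt vectors of \cite{Drinfeld-Ring,BMV}. They show by
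means of truncated displays that the kernel of $F_1-1$ is representable
by a Tate module scheme, and they construct an inverse functor in
characteristic $p$ from $A_{\mathrm{cris}}$ by descent and Kan extension.
A classification in the same generality by prismatic $F$-gauges is due to
Gardner and Madapusi \cite{Gardner-Madapusi}. Our argument is limited to
admissible rings. In return it needs no sheared Witt vectors, no
representability theorem, and no stacks, because the group attached to a
display and the display attached to a group both come from deformation
theory.

\subsubsection*{Sources}

The closest earlier work is \cite{Hoff-Lau}. The description of a
$p$-divisible group by $F_1-1$ goes back to \cite{Zink-Disp,Lau-Dual},
and for Tate module schemes it is the basis of \cite{Hoff-Lau}. The ring
$W/\hat W$ is central in \cite{Drinfeld-Ring,BMV}, and our map $\rho$ is
an elementary substitute for the map from $A_{\mathrm{cris}}$ to sheared
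Witt vectors in \cite{Hoff-Lau}. Its construction uses the structure of
the scheme $T_pG$ as in \cite{Scholze-Weinstein,Drinfeld-SW}, and variants
of the lifts of semiperfect rings in \cite[\S4.3]{Lau-Semiperf}.
Proposition \ref{Pr-universal} is a concrete form of the description of
the Dieudonn\'e crystal as an Ext sheaf in \cite{BBM}. Proposition
\ref{Pr-deform}, Lemma \ref{Le-finite}, and the argument for exactness
are known from \cite{Zink-DDisp,Lau-Frames,Lau-Rel}; we include the
proofs. What we add is the matching relation and the induction built on
it.

\setcounter{tocdepth}{1}
\tableofcontents

%---------------------------------------------------------------

\section{The Zink ring}

In this section we set up the frames to be used. All of them are
subquotients of Witt rings. Rings are commutative with $1$, and perfect
rings have characteristic $p$.

\subsection{Preliminaries}

We denote the Frobenius, the Verschiebung, the Witt polynomials, and the
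Teichm\"uller map of $W(A)$ by $f$, $v$, $w_n$, and $[\,\cdot\,]$. For a
nil ideal $\Fn\subseteq A$, the vectors in $W(\Fn)$ with almost all
components zero form an ideal $\hat W(\Fn)$ of $W(A)$, which is stable
under $f$ and $v$.

A \emph{PD pair} $(A,\Fc)$ consists of a ring $A$ in which $p$ is
nilpotent and an ideal $\Fc$ with divided powers $\gamma$. No
compatibility with the divided powers of $p$ is required. It is a
\emph{square-zero pair} if $\Fc^2=0$ and $\gamma_n=0$ for $n\ge2$. If $A'$
is flat over $A$, the divided powers extend uniquely to $\Fc A'$.

For a PD pair, the divided Witt polynomials give logarithmic coordinates
$W(\Fc)\cong\Fc^{\NN}$; see \cite[\S1.4 and (149)]{Zink-Disp}. In these
coordinates $a\in W(A)$ acts on the $n$-th entry by $w_n(a)$, the map $v$
is the right shift, and $f$ is $p$ times the left shift. For a
square-zero pair they are the usual Witt components. Let
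$\tilde W_n(\Fc)$ be the ideal of all elements whose logarithmic
coordinates of index $\ge n$ vanish, and let
$\tilde W(\Fc)=\bigcup_n\tilde W_n(\Fc)$. Then
$\hat W(\Fc)\subseteq\tilde W(\Fc)$, with equality if the divided powers
are nilpotent.

We call an ideal $\Fn\subseteq A$ \emph{bounded} if $p\in\Fn$ and there
is an $m$ with $c^{p^m}=0$ for all $c\in\Fn$. Then $\Fn A'$ is bounded
for every $A$-algebra $A'$, with $2m$ in place of $m$, and $\Fn+\Fc$ is
bounded for every PD pair $(A,\Fc)$.

\begin{Lemma}
\label{Le-bounded}
Let $\Fn\subseteq A$ be a bounded ideal.
\begin{enumerate}
\item
The ideal $W(\Fn)$ is nil, and it is killed by $f^r$ and $p^r$ for
$r=m+p^m$.
\item
For a perfect ring $B$ and a homomorphism $x:B\to A/\Fn$, there is a
unique ring homomorphism $\varkappa_x:W(B)\to W(A)$ that lifts $W(x)$ and
commutes with $f$. It preserves Teichm\"uller elements.
\end{enumerate}
\end{Lemma}

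\begin{proof}
The image of $W(\Fn)$ in $W(A/pA)$ is killed by $f^m$ and $p^m$, and
$W(p^iA/p^{i+1}A)$ is killed by $f$ and $p$ for $i\ge1$. So $f^r$ and
$p^r$ kill $W(\Fn)$. For $a\in W(\Fn)$ we get $a^{p^r}\equiv f^r(a)=0$
modulo $pW(A)$, hence $a$ is nilpotent. It follows from (1) that $f^r$
induces a homomorphism $g:W(A/\Fn)\to W(A)$. We must take
$\varkappa_x=g\circ W(x)\circ f^{-r}$, and this map has the stated
properties.
\end{proof}

Following \cite{Lau-Rel}, let $u_0\in W(\ZZ_p)$ be $1$ if $p\ge3$ and
$v^{-1}(2-[2])$ if $p=2$. It maps to $1$ in $W(\FF_p)$, so it is a unit.
Put $\vv(a)=v(u_0a)$. If $p$ is nilpotent in $A$, then
\begin{equation}
\label{Eq-v}
\vv(1)\equiv p\mod\hat W(pA).
\end{equation}
For $p=2$ this holds by definition. For $p\ge3$ the canonical divided
powers on $p\ZZ/p^n\ZZ$ are nilpotent, and $p-v(1)$ has logarithmic
coordinates $(p,0,0,\ldots)$. From here on no distinction between primes
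is made.

\subsection{Witt frames}

By a \emph{frame} we mean a quadruple $\FFF=(\Lambda,I,f,f_1)$ consisting
of a ring, an ideal, a ring endomorphism, and an $f$-linear map
$f_1:I\to\Lambda$ with $1\in f_1(I)$. Homomorphisms of frames preserve $I$
and commute with $f$ and $f_1$.

A PD pair $(A,\Fc)$ functorially gives a frame
$\WWW_{A,\Fc}=(W(A),I,f,f_1)$, where
\[
I=w_0^{-1}(\Fc)=\vv W(A)\oplus\tilde W_1(\Fc),
\]
and where $f_1$ is $\vv^{-1}$ on the first summand and zero on the second.
We write $\WWW_A=\WWW_{A,0}$. Logarithmic coordinates show that
\begin{equation}
\label{Eq-shift}
f(\tilde W_{n+1}(\Fc))\subseteq\tilde W_n(\Fc),\qquad
f_1(\tilde W_{n+1}(\Fc))\subseteq\tilde W_n(\Fc).
\end{equation}
For a bounded ideal $\Fn\supseteq\Fc$ we consider the ideal
\[
\Fw=\hat W(\Fn)+\tilde W(\Fc).
\]
Since $\hat W(\Fc)\subseteq\tilde W(\Fc)$, we have
\begin{equation}
\label{Eq-w}
\Fw\cap W(\Fc)=\tilde W(\Fc),\qquad
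\Fw\cap I=\vv\hat W(\Fn)+\tilde W(\Fc).
\end{equation}
Thus $f(\Fw)\subseteq\Fw$ and $f_1(\Fw\cap I)\subseteq\Fw$, and there is
a quotient frame $\WWW_{A,\Fc}/\Fw$.

\begin{Lemma}
\label{Le-section}
For a perfect ring $K$ and $x:K\to A/\Fn$, the map $\varkappa_x$ induces
a homomorphism of frames $\WWW_K\to\WWW_{A,\Fc}/\Fw$.
\end{Lemma}

\begin{proof}
The ideal of $\WWW_K$ is generated by $p$. By \eqref{Eq-v}, in both
frames $p$ lies in the ideal and $f_1(p)=1$.
\end{proof}

\subsection{Dieudonn\'e frames}
\label{Subse-D}

Let $R$ be admissible and $K=R_{\red}$. A \emph{PD extension} $S\to R$ is
a PD pair $(S,\Fb)$ with $S/\Fb=R$. Then $S$ is admissible and
$S_{\red}=K$. We apply Lemma \ref{Le-section} to $(S,\Fb)$ and
$\Fn=\NNN_S$. It makes $\WWW_K$ a subframe of $\WWW_{S,\Fb}/\Fw$. The
inverse image of $\WWW_K$ is a subframe $\DDD_{S/R}$ of $\WWW_{S,\Fb}$,
with underlying ring
\[
\WW(S/R)=W(K)\oplus\bigl(\hat W(\NNN_S)+\tilde W(\Fb)\bigr).
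\]
For $S=R$ we obtain the Zink ring $\WW(R)$ and the frame $\DDD_R$. These
are the frames of \cite[\S\S2.3--2.4]{Lau-Rel}. They are functorial in
$S\to R$.

A \emph{test pair} for $S\to R$ is a PD pair $(A,\Fc)$ with a PD
homomorphism $(S,\Fb)\to(A,\Fc)$. The ring $A$ need not be admissible.
For a test pair we always form $\Fw$ with $\Fn=\NNN_SA+\Fc$. The kernel
of $\WW(S/R)\to W(K)$ then maps into $\Fw$, so the following square of
frames commutes.
\begin{equation}
\label{Eq-square}
\begin{CD}
\DDD_{S/R} @>>> \WWW_{A,\Fc}\\
@VVV @VVV\\
\WWW_K @>>> \WWW_{A,\Fc}/\Fw
\end{CD}
\end{equation}

%---------------------------------------------------------------

\section{Dieudonn\'e displays}

In this section we recall Dieudonn\'e displays and draw two consequences
from the nilpotence property \eqref{Eq-shift}.

\subsection{Windows}

We use the language of \cite[\S2]{Lau-Frames}. A \emph{window}
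$\PPP=(P,Q,F,F_1)$ over a frame $\FFF$ consists of a finite projective
$\Lambda$-module $P$, a submodule $Q$, and $f$-linear maps $F:P\to P$ and
$F_1:Q\to P$, subject to three conditions. There is a \emph{normal
decomposition} $P=L\oplus T$, meaning that $Q=L\oplus IT$. We have
$F_1(ax)=f_1(a)F(x)$ for $a\in I$ and $x\in P$. The linearisation of
$\Psi=F_1|_L\oplus F|_T:P\to P$ is bijective. Every such triple
$(L,T,\Psi)$ comes from a unique window, and base change along a frame
homomorphism is scalar extension of $(L,T,\Psi)$. The \emph{Hodge
filtration} of $\PPP$ is $Q/IP\subseteq P/IP$. A short sequence of windows
is exact if the sequences of the modules $P$ and $Q$ are exact.

A \emph{Dieudonn\'e display} over $R$ is a window over $\DDD_R$. Here a
comparison of ranks shows that the condition on $\Psi$ is equivalent to
the usual one, that $F_1(Q)$ generates $P$.

\subsection{Crystals and deformations}

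Part (1) of the next proposition gives a unique lift $\tilde\PPP$ to
$\DDD_{S/R}$ of each Dieudonn\'e display $\PPP$ over $R$. The crystal of
$\PPP$ is defined by
\[
\DD(\PPP)_{S/R}=\tilde P\otimes_{\WW(S/R),w_0}S,
\]
and in the same way on PD extensions of admissible $R$-algebras. A
\emph{lift of the Hodge filtration} is a direct summand of this module
which reduces to the Hodge filtration over $R$.

\begin{Prop}
\label{Pr-deform}
Let $S\to R$ be a PD extension with kernel $\Fb$.
\begin{enumerate}
\item
Base change from $\DDD_{S/R}$-windows to $\DDD_R$-windows is an
equivalence.
\item
If $(S,\Fb)$ is a square-zero pair, then Dieudonn\'e displays over $S$ are
equivalent to Dieudonn\'e displays $\PPP$ over $R$ with a lift of the
Hodge filtration to $\DD(\PPP)_{S/R}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The map $\WW(S/R)\to\WW(R)$ is surjective with nil kernel
$\tilde W(\Fb)$, so triples $(L,T,\Psi)$ can be lifted. Let $\PPP$ and
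$\PPP'$ be $\DDD_{S/R}$-windows. For a linear map $g:P\to P'$ with
$g(Q)\subseteq Q'$, let $U(g):P\to P'$ be the linear map such that
$U(g)\Psi$ is $F_1'g$ on $L$ and $F'g$ on $T$. Then $g$ is a homomorphism
of windows if and only if $U(g)=g$. Any linear lift $g$ of a homomorphism
over $\DDD_R$ maps $Q$ into $Q'$, and $U(g)-g$ lies in
$H=\Hom(P,\tilde W(\Fb)P')$. By \eqref{Eq-shift}, $U$ is locally nilpotent
on $H$. So $U-1$ is bijective on $H$, and exactly one lift is fixed by
$U$.

(2) The frames $\DDD_S$ and $\DDD_{S/R}$ have the same ring. Let
$(P,Q,F,F_1)$ be a $\DDD_{S/R}$-window with normal decomposition
$L\oplus T$. A lift $E\subseteq P\otimes S$ of the Hodge filtration is the
graph of a linear map $L\to T\otimes\Fb\cong\tilde W_1(\Fb)T$. Replacing
$L$ by the corresponding graph in $P$, we may assume that $E=L\otimes S$.
Hence, if $Q'\subseteq P$ is the inverse image of $E$, then
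$(P,Q',F,F_1|_{Q'})$ is a $\DDD_S$-window. Since
$Q=Q'+\tilde W_1(\Fb)P$ and $F_1$ kills the second summand, this
construction is inverse to base change together with the Hodge
filtration. Now apply (1).
\end{proof}

\subsection{Invariants}

For an $\FFF$-window $\PPP$ and a frame homomorphism $\FFF\to\FFF'$, let
$(P',Q',F,F_1)$ be the base change of $\PPP$, and put
\[
\Gamma(\PPP,\FFF')=\{\xi\in Q'\mid F_1\xi=\xi\}.
\]
This group is functorial in $\PPP$ and in $\FFF'$.

\begin{Lemma}
\label{Le-invariants}
Let $(A,\Fc)$ be a PD pair, $\Fn\supseteq\Fc$ a bounded ideal, and $\PPP$
a window over $\WWW_{A,\Fc}$. The following square is Cartesian, and its
horizontal maps are injective.
\[
\begin{CD}
\Gamma(\PPP,\WWW_{A,\Fc}) @>>> \Gamma(\PPP,\WWW_{A,\Fc}/\Fw)\\
@VVV @VVV\\
\Gamma(\PPP,\WWW_{A/\Fc}) @>>> \Gamma(\PPP,\WWW_{A/\Fc}/\hat W(\Fn/\Fc))
\end{CD}
\]
\end{Lemma}

\begin{proof}
By \eqref{Eq-shift}, $F_1-1$ is bijective on $\tilde W(\Fc)P$. Compatible
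invariants modulo $\Fw$ and modulo $W(\Fc)$ come from an element
$\xi\in P$, which is unique up to $\tilde W(\Fc)P$ by \eqref{Eq-w}. It
lies in $Q$ since $W(\Fc)P\subseteq Q$, and $(F_1-1)\xi\in\tilde W(\Fc)P$
by \eqref{Eq-w} again. So exactly one choice of $\xi$ is invariant, and
the square is Cartesian.

For injectivity we may now assume that $\Fc=0$. An invariant
$\xi\in\hat W(\Fn)P$ lies in $\hat W(\Fm)P$ for a finitely generated,
hence nilpotent, ideal $\Fm\subseteq\Fn$. The first sentence of the proof,
applied to the square-zero pair $(A/\Fm^2,\Fm/\Fm^2)$, gives
$\xi\in\hat W(\Fm^2)P$. By iteration, $\xi=0$.
\end{proof}

%---------------------------------------------------------------

\section{The crystal of a $p$-divisible group}

In this section we state the results on $p$-divisible groups that we use,
and we characterise $\DD(G)$ in terms of the Tate module
$T_pG=\varprojlim G[p^n]$. This is a flat affine group scheme with
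$T_pG(A)=\Hom(\QQ_p/\ZZ_p,G_A)$.

\subsection{Known results}
\label{Subse-inputs}

Throughout, $p$ is nilpotent on the base of $G$.

\smallskip\noindent
(a) \emph{The formal group} \cite[II, 3.3.13 and 3.3.18]{Messing}.
The group $G$ is formally smooth, and its completion $\hat G$ is a formal
Lie group. Since each $G[p^n]$ is finitely presented, it follows that
$G(A)\to G(A/\Fn)$ is surjective with kernel $\hat G(\Fn)$ for every nil
ideal $\Fn$. If $\Fn$ is bounded, then $p^r\hat G(\Fn)=0$ for $r=m+p^m$.
This is seen as in Lemma \ref{Le-bounded}, because modulo $p$ the
multiplication by $p$ factors through the Frobenius.

\smallskip\noindent
(b) \emph{The crystal} \cite[II, \S9]{Mazur-Messing}; see
\cite[\S1.4]{BBM} and \cite[3.2.11]{Berthelot-Messing} for the other
constructions. For a PD pair $(A,\Fc)$ and a group $G$ over
$\bar A=A/\Fc$ there is a finite projective $A$-module
$\DD(G)_{A/\bar A}$. It is a covariant additive functor of $G$ and
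commutes with base change of PD pairs. There is a natural exact sequence
\[
0\to\omega_{G^\vee}\to\DD(G)_{\bar A/\bar A}\to\Lie G\to0
\]
of finite projective modules, whose first term is the Hodge filtration. In
particular $\DD(\QQ_p/\ZZ_p)_{A/\bar A}=A$, where $1$ is the form $dt/t$ on
$\mu_{p^\infty}$. We obtain a natural additive map
\[
\pi:T_pG(\bar A)\to\DD(G)_{A/\bar A},\qquad\pi(x)=\DD(x)(1).
\]
If $p\in\Fc$ and $f$ is a PD endomorphism of $A$ that induces the
Frobenius of $\bar A$, then the Verschiebung of $G$ gives a natural
$f$-linear endomorphism $F$ of $\DD(G)_{A/\bar A}$. For $\QQ_p/\ZZ_p$ we
have $F(1)=p$, so $F\pi(x)=p\,\pi(x)$. By passing to the limit, all this
extends to $p$-adically complete rings $A$ with divided powers compatible
with those of $p$.

\smallskip\noindent
(c) \emph{Homomorphisms to vector groups} \cite[IV, 1.3]{Messing},
\cite[I, 1.4]{Mazur-Messing}. Let $G$ be defined over $S$. For $\Fc=0$
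the map $\pi$ is the homomorphism
\[
\alpha:T_pG\to\omega_{G^\vee},\qquad\alpha(x)=(x^\vee)^*(dt/t).
\]
For a finite projective $S$-module $M$, every homomorphism from $T_pG$ to
the functor $A\mapsto M\otimes_SA$ factors through $\alpha$ by a unique
linear map $\omega_{G^\vee}\to M$. The references prove this for the
groups $G[p^n]$, and a homomorphism on $T_pG$ factors through one of them.

\smallskip\noindent
(d) \emph{The Grothendieck--Messing theorem} \cite[V, 1.6]{Messing},
\cite[4.4]{Illusie}. For a square-zero pair $(S,\Fb)$ and $R=S/\Fb$, the
$p$-divisible groups over $S$ are equivalent to $p$-divisible groups $G$
over $R$ with a lift of the Hodge filtration to $\DD(G)_{S/R}$.

\smallskip\noindent
(e) \emph{Gabber's theorem} \cite[Theorem 6.4]{Lau-Smooth}. For $G$ over a
perfect ring $K$, let $P=\DD(G)_{W(K)/K}$ and $Q=\Ker(P\to\Lie G)$. Then
$\Phi_K(G)=(P,Q,F,p^{-1}F)$ is a $\WWW_K$-window, and $\Phi_K$ is an
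equivalence of categories. When $K$ is a field, $\Phi_K$ and its inverse
are exact by classical Dieudonn\'e theory.

\subsection{Finiteness}

An admissible ring $R$ with $R_{\red}=K$ is the filtered union of the
$W(K)$-subalgebras $R_i$ generated by finite subsets of $\NNN_R$. Each
$R_i$ is admissible, with nilpotent nilradical and with reduction $K$.

\begin{Lemma}
\label{Le-finite}
The categories of $p$-divisible groups and of Dieudonn\'e displays over
$R$ are the direct limits of the corresponding categories over the rings
$R_i$.
\end{Lemma}

\begin{proof}
For displays this holds because $\WW(R)=\bigcup\WW(R_i)$. For groups we
follow \cite[\S3.1]{Lau-Rel} and use Drinfeld's rigidity argument
\cite[1.1.3]{Katz}. Let $G$ and $H$ be $p$-divisible groups over $R'$,
where $R'$ is $R$ or some $R_i$. By (a) there is an $r$, depending only on
$R$, such that $p^r$ kills $\hat H(\NNN_{R'}A)$ for all $R'$-algebras $A$.
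So a homomorphism $G\to H$ which vanishes over $K$ is killed by $p^r$ and
is zero. For any $g_0:G_K\to H_K$, the map $p^rg_0$ lifts to $R'$: reduce
a point of $G$, apply $g_0$, lift the result, and multiply by $p^r$.

Let $R'=R_i$ and $g:G_R\to H_R$. The lift $h:G\to H$ of $p^rg_K$ satisfies
$h_R=p^rg$. Since $R_i\subseteq R$, it kills $G[p^r]$, and so $g$ is
defined over $R_i$.

Finally let $G$ be given over $R$. By (d), $G_K$ lifts to a group $H$
over some $R_i$. The maps $\varphi:H_R\to G$ and $\psi:G\to H_R$ which
lift $p^r$ compose to $p^{2r}$ in both orders. The map of finitely
presented finite group schemes $\varphi:H_R[p^{2r}]\to\Ker\psi$ is
faithfully flat on each fibre and has flat source, so it is flat. Thus
$\Ker\varphi$ is a finite locally free subgroup of $H_R[p^{2r}]$. It is
defined over some $R_j$, and so is $G\cong H_R/\Ker\varphi$.
\end{proof}

\subsection{A universal property}

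\begin{Prop}
\label{Pr-universal}
Let $G$ be a $p$-divisible group over an admissible ring $R$, let
$S\to R$ be a PD extension, and let $M$ be a finite projective
$S$-module. Suppose that for all test pairs $(A,\Fc)$ we are given
natural additive maps
\[
\lambda:T_pG(A/\Fc)\to M\otimes_SA.
\]
Then $\lambda=\beta\pi$ for a unique linear map $\beta:\DD(G)_{S/R}\to M$.
If $S=R$, then $\lambda$ is determined by its values on square-zero test
pairs.
\end{Prop}

\begin{proof}
By Lemma \ref{Le-finite} and (d), $G$ lifts to a group $G'$ over $S$.
This gives a direct summand $\omega_{G'^\vee}\subseteq\DD(G)_{S/R}$ with
quotient $\Lie G'$. The assertion is Zariski local on $S$, so we may
assume that $\hat G'$ has coordinates $y_1,\ldots,y_d$.

The coordinate rings of $T_pG'$ and of $T_pG'\times T_pG'$ are flat over
$S$. With the ideals generated by $\Fb=\Ker(S\to R)$ they are test pairs,
and every $S$-algebra map from them to a test pair is a PD homomorphism.
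By (c), the restriction of $\lambda$ to the groups $T_pG'(A)$ is therefore
given by a unique linear map $\omega_{G'^\vee}\to M$. This map extends to
$\DD(G)_{S/R}$. Let $E(M)$ be the group of all $\lambda$ that vanish on
the groups $T_pG'(A)$, and let $\bar\pi\in E(\Lie G')$ be induced by
$\pi$. It remains to show that
\begin{equation}
\label{Eq-E}
\Hom(\Lie G',M)\to E(M),\qquad\beta\mapsto\beta\bar\pi
\end{equation}
is bijective.

By (a), a point $x=(x_n)_{n\ge0}$ of $T_pG(A/\Fc)$ lifts uniquely to a
sequence $\tilde x_n\in G'(A)$ with $p\tilde x_{n+1}=\tilde x_n$; take
for $\tilde x_n$ the $p^r$-fold of any lift of $x_{n+r}$. With
$\partial x=\tilde x_0$ we get an exact sequence
\[
0\to T_pG'(A)\to T_pG(A/\Fc)\xrightarrow{\ \partial\ }\hat G'(\Fc).
\]
Every $y\in\hat G'(\Fc)$ lies in the image of $\partial$ after a
faithfully flat extension of $A$, because the compatible systems of
$p$-power roots of $y$ form a $T_pG'$-torsor. By flat descent, each
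$\lambda\in E(M)$ is $\mu\partial$ for unique natural additive maps
$\mu:\hat G'(\Fc)\to M\otimes_SA$.

The functor $\hat G'(\Fc)=\Fc^d$ on test pairs is represented by the
divided power algebra $S\langle y_1,\ldots,y_d\rangle$. Thus $\mu$ is a
finite sum $\sum_am_ay^{[a]}$ over $a\in\NN^d$, with $m_a\in M$ and
$m_0=0$. If $\mu\ne0$, its homogeneous part $\mu_n$ of lowest degree
satisfies $\mu_n(y+y')=\mu_n(y)+\mu_n(y')$. The coefficient of
$y^{[a]}y'^{[b]}$ on the left is $m_{a+b}$ for $|a+b|=n$, which forces
$n=1$. So the linear term of $\mu$ defines an injection
\begin{equation}
\label{Eq-linear}
E(M)\to\Hom(\Lie G',M).
\end{equation}

Let $\ell$ be the endomorphism of $\Lie G'$ attached in this way to
$\bar\pi$. Let $k$ be a residue field of $S$, and let
$y\in\Lie G'_k=\hat G'(\varepsilon k[\varepsilon])$ satisfy $\ell(y)=0$.
Write $y=\partial x$ over a faithfully flat extension $A$ of the
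square-zero pair $(k[\varepsilon],\varepsilon k[\varepsilon])$. Then
$\bar\pi(x)=0$, which says that $\DD(x)$ preserves the lifted Hodge
filtrations. By (d), $x$ lifts to $T_pG'(A)$, so $y=0$. Hence $\ell$ is
bijective. The composition of \eqref{Eq-E} with the injection
\eqref{Eq-linear} is $\beta\mapsto\beta\ell$, so \eqref{Eq-E} is
bijective.

If $S=R$, both the map $\omega_{G^\vee}\to M$ and the linear term of $\mu$
are detected by square-zero pairs. This gives the last assertion.
\end{proof}

%---------------------------------------------------------------

\section{Periods over perfect rings}

In this section $G$ is a $p$-divisible group over a perfect ring $K$, and
$\PPP=\Phi_K(G)$. We construct the map $\rho$ of the introduction.

We will use that $G$ is a direct summand of a group with free Lie algebra.
Indeed, if $P=L\oplus T$ is a normal decomposition, choose $T'$ and $L'$
such that $T\oplus T'$ and $L'\oplus T'$ are finite free. A basis of
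$L'\oplus T'$ defines a triple $(L',T',\Psi')$, and (e) gives the required
complement of $G$.

\subsection{The ring of the Tate module}

Let $\Fr$ denote the relative Frobenius. For $m\ge0$ let $X_m=\Spec B_m$
be the scheme of sequences $(y_n)_{n\ge0}$ in $G$ with $py_{n+1}=y_n$ and
$\Fr^m(y_0)=0$. Then $X_0=T_pG$, the map $y_0:X_m\to G[\Fr^m]$ is
faithfully flat, and $X_m$ is the inverse image of $G[\Fr^m]$ in
$X_{m+1}$. We put
\[
B=\varprojlim B_m,\qquad J=\Ker(B\to B_0).
\]
The pair $(B,J)$ is functorial in $K$ and $G$, and $B/J=B_0$.

\begin{Lemma}
\label{Le-B}
The ring $B$ is perfect, and $J$ is finitely generated. If $\Lie G$ is
free, then $J$ is generated by a regular sequence.
\end{Lemma}

\begin{proof}
Multiplication by $p$ is bijective on the sequences with $py_{n+1}=y_n$,
and hence so is $\Fr$. Thus $\Fr$ maps $X_{m+1}$ isomorphically onto the
closed subscheme $X_m^{(p)}$ of $X_{m+1}^{(p)}$. Since $K$ is perfect, the
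Frobenius of $B_{m+1}$ therefore factors as the projection
$B_{m+1}\to B_m$ followed by an isomorphism $B_m\cong B_{m+1}$. So $B$ is
perfect.

If $\Lie G$ is free, choose coordinates $t=(t_1,\ldots,t_d)$ on $\hat G$.
Then $B_m$ is flat over the local Artin ring
$\FF_p[t]/(t_1^{p^m},\ldots,t_d^{p^m})$, with closed fibre $B_0$. An
$\FF_p$-linear section of $B\to B_0$ therefore gives an isomorphism of
$\FF_p[t]$-modules $B_0[[t]]\cong B$. So $t$ is a regular sequence that
generates $J$. Finite generation of $J$ passes to direct summands of $G$
by functoriality.
\end{proof}

\subsection{The period map}

For an element $\xi$ of a window over $\WWW_{A,\Fc}$, we write $w_0(\xi)$
for its image under scalar extension by $w_0:W(A)\to A$.

\begin{Prop}
\label{Pr-rho}
For each ring $A$ with a bounded ideal $\Fn$ and a homomorphism
$K\to A/\Fn$, there is an additive map
\[
\rho:T_pG(A/\Fn)\to\Gamma(\PPP,\WWW_A/\hat W(\Fn)),
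\]
functorial in $K$, $G$, and $(A,\Fn)$, with the following property. If $A$
is a $K$-algebra and $(A,\Fn)$ is a square-zero pair, then $\rho(x)$ is
the residue class of an element $\xi\in\Gamma(\PPP,\WWW_{A,\Fn})$ with
$w_0(\xi)=\pi(x)$ in $P\otimes_{W(K)}A$.
\end{Prop}

\begin{proof}
A point $x\in T_pG(A/\Fn)$ is a $K$-algebra map $B/J\to A/\Fn$, and Lemma
\ref{Le-bounded} gives $\varkappa_x:W(B)\to W(A)$. Let
$x_u\in T_pG(B_0)$ be the universal point. We evaluate $\pi(x_u)$ on two
quotients of $W(B)$. The first is functorial, and the second has no
$p$-torsion.

\smallskip\noindent
\emph{Definition of $\rho$.} Let
\[
\Fa=\{(a_0,a_1,\ldots)\in W(B)\mid a_i\in J^{p^i}\text{ for all }i\}.
\]
This is an ideal by the homogeneity of the polynomials defining the Witt
ring. It is $p$-adically closed, so $\bar C=W(B)/\Fa$ is $p$-adically
complete, and $\bar C/p\bar C=B_0$. We claim that
\begin{equation}
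\label{Eq-kappa}
\varkappa_x(\Fa)\subseteq\hat W(\Fn).
\end{equation}
Write $a\in\Fa$ as $\sum p^i[b_i]$ with $b_i^{p^i}=a_i$. Let
$t_1,\ldots,t_d$ generate $J$, and choose $e$ with $p^e\ge d$. Then
$a_i^{p^e}\in J^{p^{i+e}}\subseteq(t_1^{p^i},\ldots,t_d^{p^i})$, so
$b_i^{p^e}\in J$ because $B$ is perfect. Thus $\varkappa_x[b_i]=[c_i]$,
where all $c_i$ lie in the bounded ideal $\{c\in A\mid c^{p^e}\in\Fn\}$.
By Lemma \ref{Le-bounded}, $p^i[c_i]=0$ for large $i$. Since $W(A)$ is
$p$-adically separated, $\varkappa_x(a)$ is the finite sum of the
$p^i[c_i]$, so almost all its components vanish. They lie in $\Fn$ because
$a\in W(J)$. This proves \eqref{Eq-kappa}.

With the canonical divided powers on $p\bar C$ we have
\[
\pi(x_u)\in\DD(G_{B_0})_{\bar C/B_0}=P\otimes_{W(K)}\bar C.
\]
Let $\rho(x)\in P\otimes_{W(K)}W(A)/\hat W(\Fn)$ be its image under
$\varkappa_x$. This is functorial in all the data. Functoriality for the
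two projections and the sum $G\times G\to G$ shows that $\rho$ is
additive.

\smallskip\noindent
\emph{Invariance.} The remaining assertions pass to direct summands, so we
may assume that $t_1,\ldots,t_d$ is a regular sequence. Let
$\Ft=([t_1],\ldots,[t_d])\subseteq\Fa$ and
\[
C=W(B)/\Ft^2.
\]
In a $p$-adically complete ring without $p$-torsion, an element that is
regular modulo $p$ is regular, and the quotient by it is again complete
without $p$-torsion. So $W(B)/\Ft$ has these two properties, and
$\Ft/\Ft^2$ is finite free over it. Hence $C$ has them too. The kernel
$pC+\Ft C$ of $C\to B_0$ has divided powers, given by
\begin{equation}
\label{Eq-pd}
\gamma_n(pa+j)=\gamma_n(p)a^n+\gamma_{n-1}(p)a^{n-1}j
\qquad(a\in C,\ j\in\Ft C).
\end{equation}
The map $f$ induces a PD endomorphism of $C$ that kills $\Ft C$, and
$C\to\bar C$ is a PD homomorphism. So the element
$\zeta=\pi(x_u)\in P\otimes C$ also maps to $\rho(x)$.

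Since $\zeta$ maps to zero in $\Lie G\otimes B_0$, we can write
$\zeta=\zeta_1+\zeta_2$ with $\zeta_1\in Q\otimes C$ and
$\zeta_2\in P\otimes\Ft C$. By (b),
$p\zeta=(F\otimes f)\zeta=p(F_1\otimes f)\zeta_1$, and so
\begin{equation}
\label{Eq-zeta}
(F_1\otimes f)\zeta_1=\zeta_1+\zeta_2.
\end{equation}
The image of $\zeta_2$ over $W(A)/\hat W(\Fn)$ is zero by
\eqref{Eq-kappa}. Thus $\rho(x)$ is the image of $\zeta_1$, and it is
invariant by \eqref{Eq-zeta}.

\smallskip\noindent
\emph{The square-zero case.} Here $\varkappa_x$ maps $\Ft$ into
$\tilde W_1(\Fn)=\{[c]\mid c\in\Fn\}$. This ideal has square zero, so
$\varkappa_x$ factors through $C$. Let $\xi\in P\otimes W(A)$ be the image
of $\zeta$. Over $\WWW_{A,\Fn}$, the operator $F_1$ is defined and zero on
$P\otimes\tilde W_1(\Fn)$, which contains the image of $\zeta_2$. So
\eqref{Eq-zeta} gives $F_1\xi=\xi$. For $n\ge2$ the right side of
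\eqref{Eq-pd} lies in $pC$, so $w_0\varkappa_x:C\to A$ is a PD
homomorphism. It lifts $x$, and hence $w_0(\xi)=\pi(x)$.
\end{proof}

%---------------------------------------------------------------

\section{Equivalence of categories}

In this section we define the matching relation and show that it is the
graph of an equivalence. Let $R$ be admissible and $K=R_{\red}$.

\subsection{Matched triples}

A \emph{triple} $(G,\PPP,\iota)$ over $R$ consists of a $p$-divisible
group $G$ and a Dieudonn\'e display $\PPP$ over $R$, together with an
isomorphism $\iota:\Phi_K(G_K)\cong\PPP_K$. A morphism of triples is a
pair of homomorphisms whose reductions to $K$ correspond under the
isomorphisms $\iota$.

Let $S\to R$ be a PD extension, $\tilde\PPP$ the lift of $\PPP$ to
$\DDD_{S/R}$, and $(A,\Fc)$ a test pair. For $x\in T_pG(A/\Fc)$ we apply
Proposition \ref{Pr-rho} to the reduction of $x$ modulo $\Fn=\NNN_SA+\Fc$.
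Using $\iota$ and \eqref{Eq-square}, we obtain an element
\[
\rho(x)\in\Gamma(\PPP_K,\WWW_{A,\Fc}/\Fw)
=\Gamma(\tilde\PPP,\WWW_{A,\Fc}/\Fw).
\]

\begin{Defn}
A \emph{period} of $x$ is a lift of $\rho(x)$ to
$\Gamma(\tilde\PPP,\WWW_{A,\Fc})$. The triple is \emph{matched} if periods
exist in the case $S=R$ and $\Fc=0$, for all $R$-algebras $A$ and all
$x\in T_pG(A)$.
\end{Defn}

By the functoriality of $\rho$, periods are preserved by morphisms of test
pairs, of triples, and of PD extensions. In particular, matched triples
are stable under base change, and a triple is matched as soon as the
universal point of $T_pG$ has a period. Every triple over $K$ is matched,
since there $\Fc=0$ implies $\Fw=0$.

For a matched triple, Lemma \ref{Le-invariants} shows that each
$x\in T_pG(A/\Fc)$ has a unique period $\xi_x$, for all $S\to R$ and all
test pairs. By uniqueness, $\xi_x$ is additive in $x$.

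\begin{Prop}
\label{Pr-beta}
For a matched triple over $R$ and a PD extension $S\to R$, there is a
unique linear map
\[
\beta_{S/R}:\DD(G)_{S/R}\to\DD(\PPP)_{S/R}
\]
with $\beta_{S/R}(\pi(x))=w_0(\xi_x)$ for all test pairs and all $x$. It
is an isomorphism, it is functorial in the triple and in $S\to R$, and
$\beta_{R/R}$ identifies the Hodge filtrations.
\end{Prop}

\begin{proof}
Existence and uniqueness are Proposition \ref{Pr-universal} for
$\lambda(x)=w_0(\xi_x)$, and uniqueness implies functoriality. Over $K$,
Proposition \ref{Pr-rho} gives $\lambda=\iota\pi$ on square-zero test
pairs. So $\beta_{K/K}$ is the reduction of $\iota$ modulo $p$, by the
last assertion of Proposition \ref{Pr-universal}. As $\beta_{S/R}$ reduces
to $\beta_{K/K}$ modulo $\NNN_S$, it is an isomorphism.

For $S=R$ and $\Fc=0$, the element $w_0(\xi_x)$ lies in the Hodge
filtration. By (c), $\beta_{R/R}$ maps $\omega_{G^\vee}$ into the Hodge
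filtration of $\PPP$. Equality holds because it holds over $K$.
\end{proof}

\begin{Lemma}
\label{Le-step}
Let $(S,\Fb)$ be a square-zero pair with $S/\Fb=R$, and let
$(G',\PPP',\iota)$ be a triple over $S$ whose reduction to $R$ is matched.
It is matched if and only if $\beta_{S/R}$ maps the Hodge filtration of
$G'$ onto that of $\PPP'$.
\end{Lemma}

\begin{proof}
Let $A$ be an $S$-algebra and $x\in T_pG'(A)$. The square-zero pair
$(A,\Fb A)$ is a test pair for $S\to R$, so the reduction $\bar x$ of $x$
has a period $\xi_{\bar x}$. The frames $\WWW_A$ and $\WWW_{A,\Fb A}$ have
the same ring, and $\Fw=\hat W(\NNN_SA)$ for both. Hence $x$ has a period
for the triple over $S$ if and only if $\xi_{\bar x}$ lies in the
submodule $Q$ of the base change of $\PPP'$ to $\WWW_A$. This means that
$w_0(\xi_{\bar x})=\beta_{S/R}(\alpha(x))$ lies in $E\otimes_SA$, where $E$
is the Hodge filtration of $\PPP'$. By (c), this holds for all $A$ and $x$
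if and only if $\beta_{S/R}(\omega_{G'^\vee})\subseteq E$. Both sides are
direct summands with the same reduction to $R$, so an inclusion is an
equality.
\end{proof}

\subsection{Proof of the main theorems}

\begin{Thm}
\label{Th-matched}
For every admissible ring $R$, the forgetful functors from matched triples
over $R$ to $p$-divisible groups over $R$ and to Dieudonn\'e displays over
$R$ are equivalences.
\end{Thm}

\begin{proof}
For $R=K$ this is (e). Suppose that it holds for $R$, and let $S\to R$ be
surjective with kernel of square zero. By (d), by Proposition
\ref{Pr-deform}, and by Lemma \ref{Le-step}, each of the three categories
over $S$ is equivalent to the category of the respective objects over $R$
equipped with a lift of the Hodge filtration. These lifts are taken in
$\DD(G)_{S/R}$ or in $\DD(\PPP)_{S/R}$, which $\beta_{S/R}$ identifies
functorially. So the theorem holds for $S$. By induction it holds whenever
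$\NNN_R$ is nilpotent.

In general, by Lemma \ref{Le-finite} it suffices to show that a triple
over $R_i$ which becomes matched over $R$ is matched over some $R_j$. Let
$A_j$ and $A$ be the coordinate rings of $T_pG$ over $R_j\supseteq R_i$
and over $R$. By flatness, $A$ is the union of its subrings $A_j$. Let $x$
be the universal point and $\xi'\in P\otimes W(A_i)$ any lift of $\rho(x)$.
The period $\xi$ of $x$ over $A$ differs from $\xi'$ by an element of
$P\otimes\hat W(\NNN_RA)$, which lies in $P\otimes\hat W(\NNN_{R_j}A_j)$
for some $j$. Then $\xi$ is a lift of $\rho(x)$ over $A_j$. It is a period
there because $A_j\to A$ is injective.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Th-A} and \ref{Th-B}]
Let $\Phi_R$ be a quasi-inverse of the first functor of Theorem
\ref{Th-matched}, followed by the second. This is an equivalence. It
commutes with base change because matched triples are stable under base
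change, and for perfect rings it is the functor of (e).

A complex $0\to Y'\to Y\to Y''\to0$ in either category is exact if and
only if it is exact over $R/\Fm$ for every maximal ideal $\Fm$. For
displays this follows from Nakayama's lemma, since the kernel of
$\WW(R)\to K$ lies in the Jacobson radical. For groups it follows from
Nakayama's lemma and the fibre criterion for flatness, applied to the
$p^n$-torsion subgroups. The fields $R/\Fm$ are perfect, so $\Phi_R$ and
its inverse are exact by (e). This proves Theorem \ref{Th-A}.

By construction, $G$ and $\Phi_R(G)$ form a matched triple. Proposition
\ref{Pr-beta}, applied to its base change to all admissible $R$-algebras,
gives Theorem \ref{Th-B}.
\end{proof}

%---------------------------------------------------------------

\end{document}
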